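\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Differential transcendence of the extremals\\ of fractional Hardy--Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extremals of the classical Hardy--Sobolev inequality with a Hardy potential are given by an elementary formula. For the fractional inequality
\[
\mu_{\gamma,s}(\R^n)\Big(\int_{\R^n}\frac{|u|^{2^*_\alpha(s)}}{|x|^s}dx\Big)^{\frac{2}{2^*_\alpha(s)}}
\le \int_{\R^n}|(-\Delta)^{\frac\alpha4}u|^2dx-\gamma\int_{\R^n}\frac{u^2}{|x|^\alpha}dx ,
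\]
where $0\le s<\alpha<2$ and $n>\alpha$, such a formula was found by Frank for $(n,\alpha,s)=(3,1,0)$. We prove that his family is the only one. For every other triple $(n,\alpha,s)$ and all but countably many $\gamma\in(0,\gamma_H)$, the extremals satisfy no algebraic differential equation. In particular they cannot be written in terms of elementary, hypergeometric, elliptic or Painlev\'e functions. The same holds for $\gamma=0$ and all but countably many $s$. For the doubly critical equation the conclusion holds with no exceptional triple.
\end{abstract}

\section{Introduction}

This paper is about the possibility of solving in closed form the minimization problem
\begin{equation}\label{mu}
\mu_{\gamma,s}(\R^n)=\inf_{u\in H^{\frac\alpha2}(\R^n)\setminus\{0\}}
\frac{\int_{\R^n}|(-\Delta)^{\frac\alpha4}u|^2dx-\gamma\int_{\R^n}\frac{u^2}{|x|^\alpha}dx}
{\big(\int_{\R^n}\frac{|u|^{2^*_\alpha(s)}}{|x|^s}dx\big)^{2/2^*_\alpha(s)}} .
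\end{equation}
Throughout,
\[
0\le s<\alpha<2,\quad n>\alpha,\quad 2^*_\alpha(s)=\frac{2(n-s)}{n-\alpha},\quad
0\le\gamma<\gamma_H=2^\alpha\frac{\Gamma^2(\frac{n+\alpha}4)}{\Gamma^2(\frac{n-\alpha}4)},
\]
and $H^{\frac\alpha2}(\R^n)$ is the completion of $C_0^\infty(\R^n)$ for the norm $\|(-\Delta)^{\frac\alpha4}u\|_2$. An extremal does not change sign, and a multiple of it solves
\begin{equation}\label{HS}
(-\Delta)^{\frac\alpha2}u-\gamma\frac{u}{|x|^\alpha}=\frac{u^{2^*_\alpha(s)-1}}{|x|^s},\qquad u>0\quad\text{in }\R^n .
\end{equation}
Ghoussoub and Shakerian \cite[Theorem 1.1]{GS} proved that the infimum is attained, and that non-negative extremals are positive, radial and decreasing when $(\gamma,s)\neq(0,0)$. They used these extremals to solve the doubly critical equation
\begin{equation}\label{DC}
(-\Delta)^{\frac\alpha2}u-\gamma\frac{u}{|x|^\alpha}=u^{2^*_\alpha(0)-1}+\frac{u^{2^*_\alpha(s)-1}}{|x|^s}\quad\text{in }\R^n,\qquad 0<s<\alpha .
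\end{equation}

When $\alpha=2$, the extremals are the multiples and dilates of
\[
|x|^{\kappa-\frac{n-2}2}\Big(1+|x|^{\frac{2(2-s)\kappa}{n-2}}\Big)^{-\frac{n-2}{2-s}},\qquad \kappa=\sqrt{\gamma_H-\gamma},
\]
(see \cite{CC}, \cite{Te}), and the radial solutions of (\ref{DC}) are obtained by a quadrature. Much of the local theory rests on these formulas.

In the non-local case, the behaviour of the extremals at $0$ and at infinity was determined in \cite{DMPS} and \cite{GRSZ}. Uniqueness and non-degeneracy were studied in \cite{ADG}, \cite{DGK} and \cite{MN}. The absence of an explicit formula is pointed out in \cite{GRSZ}, and it is listed in \cite{DGK} among the basic obstacles to a theory of symmetry breaking. Two explicit cases are known. The first is Lieb's \cite{Lieb}, where $\gamma=s=0$. The second is due to Frank \cite{Frank}, who noticed that for $(n,\alpha,s)=(3,1,0)$ the radial problem is the equation for the solitary waves of the intermediate long wave equation. These are explicit and unique \cite{AT}. The extremals are then the multiples and dilates of
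\begin{equation}\label{frank}
\frac{|x|^{\kappa-1}}{1+2\cos(\frac{\pi\kappa}2)|x|^\kappa+|x|^{2\kappa}},\qquad \gamma=\kappa\cot\frac{\pi\kappa}2,\quad 0<\kappa<1 .
\end{equation}
This formula is not of the shape suggested by the local case. One may therefore ask whether other formulas, perhaps involving special functions, remain to be found.

We say that a radial function $u=u(r)$ is \emph{differentially algebraic} if there is a non-zero polynomial $P$ such that
\[
P\big(r,u,u',\dots,u^{(N)}\big)=0\quad\text{on some interval }(R,\infty).
\]
The order, the degree and the coefficients of $P$ are arbitrary, and may depend on the parameters in any way. Analytic functions with this property form a class which contains the elementary, Bessel, hypergeometric, Meijer, elliptic and Painlev\'e functions. The class is closed under algebraic operations, real powers, integration, composition and inversion (see \cite{Rubel}). In Section 3 we prove the following.

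\begin{theorem}\label{T1}
Let $0<\alpha<2$ and $n>\alpha$.
\begin{enumerate}
\item Let $0\le s<\alpha$ and $(n,\alpha,s)\ne(3,1,0)$. For all $\gamma\in(0,\gamma_H)$ outside a countable set, no extremal for $\mu_{\gamma,s}(\R^n)$ is differentially algebraic.
\item For all $s\in(0,\alpha)$ outside a countable set, no extremal for $\mu_{0,s}(\R^n)$ is differentially algebraic.
\end{enumerate}
\end{theorem}

Together with (\ref{frank}), this says that \emph{the extremals are differentially algebraic for all $\gamma$ in some interval if and only if $(n,\alpha,s)=(3,1,0)$}. It also shows that the radial problem cannot in general be reduced to an algebraic ordinary differential equation of any finite order. In Section 4 we show that the exceptional case disappears for the doubly critical equation.

\begin{theorem}\label{T2}
Let $0<s<\alpha<2$ and $n>\alpha$. For all $\gamma\in(0,\gamma_H)$ outside a countable set, no positive, radial, non-increasing weak solution $u\in H^{\frac\alpha2}(\R^n)$ of (\ref{DC}) is differentially algebraic.
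\end{theorem}

We do not determine the countable sets. We expect them to be empty, but the proof does not exclude further sporadic examples. Nor do the theorems concern formulas for the number $\mu_{\gamma,s}(\R^n)$, or formulas in which $|x|$ enters through a differentially transcendental function such as $\Gamma$.

The expansion of a solution at infinity contains infinitely many coefficients which depend on the solution globally, and which we cannot compute. Our first step is to remove all of them by a homomorphism which preserves differential equations. What remains is a power series given by an explicit recursion. We then show that its coefficients, as functions of the parameter, violate the constraints found by Hurwitz \cite{Hu} for solutions of algebraic differential equations. If $\alpha\ne1$ or $n$ is even, the obstruction is the algebraic independence of certain quotients of Gamma functions. If $\alpha=1$ and $n$ is odd, these quotients are trigonometric, and the obstruction is arithmetic. This last argument is the one that singles out Frank's case.

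Several ingredients are classical. The use of exponential series against differential equations goes back to Ostrowski \cite{Os}, and denominators of differentially algebraic series have a long history, for which we refer to \cite{KR}. Expansions of the Green function along the indicial roots were developed for fractional operators in \cite{ACDFGW}. The proof of Lemma \ref{indep} imitates the way Stokes multipliers generate a differential Galois group.

\section{Preliminaries and a description of the setting}

\subsection{The equations on the line}

By a \emph{decreasing solution} we mean a positive, radial, non-increasing weak solution $u\in H^{\frac\alpha2}(\R^n)$ of (\ref{HS}) or (\ref{DC}). Put
\[
\beta=\frac{n-\alpha}2,\qquad h_s=2^*_\alpha(s)-2=\frac{\alpha-s}\beta,\qquad v(t)=e^{\beta t}u(e^t).
\]
Let $H=\{h_s\}$ in the case of (\ref{HS}) and $H=\{h_s,h_0\}$ in the case of (\ref{DC}), and set $f(v)=\sum_{h\in H}v^{1+h}$.

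We have $v(\log r)^{2^*_\alpha(0)}\le C\int_{r/2<|x|<r}u^{2^*_\alpha(0)}dx$ by monotonicity. Hence $v$ is bounded and tends to $0$ at $\pm\infty$.

A weak solution is the Riesz potential of $(-\Delta)^{\frac\alpha2}u$. For $\rho<1=|x|$, the mean of $|x-y|^{-2\beta}$ over $|y|=\rho$ is ${}_2F_1(\beta,1-\frac\alpha2;\frac n2;\rho^2)$, a series with positive coefficients. Therefore
\begin{equation}\label{K}
v=K*(\gamma v+f(v)),\qquad K(t)=\sum_{j\ge0}K_je^{-(\beta+2j)|t|},\quad K_j>0 .
\end{equation}
The action of $(-\Delta)^{\frac\alpha2}$ on powers of $|x|$ (see \cite{FLS}) gives $\int_\R K(t)e^{\lambda t}dt=1/\theta(\lambda)$ for $|\re\lambda|<\beta$, where
\[
\theta(\lambda)=2^\alpha\,\frac{\Gamma(\frac{\beta+\alpha+\lambda}2)\,\Gamma(\frac{\beta+\alpha-\lambda}2)}{\Gamma(\frac{\beta+\lambda}2)\,\Gamma(\frac{\beta-\lambda}2)},\qquad \theta(0)=\gamma_H .
\]

\begin{lemma}\label{green}
The roots of $\theta(\lambda)=\gamma$ are real and simple. Denote the positive ones by $\kappa=\kappa_0<\kappa_1<\cdots$. If $\gamma=0$, then $\kappa_j=\beta+2j$. If $\gamma>0$, then $\kappa\in(0,\beta)$ and $\kappa_j\in(\beta+2j-2,\beta+2j)$ for $j\ge1$. There are $G_j>0$ such that
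\begin{equation}\label{G}
\frac1{\theta(\lambda)-\gamma}=\sum_{j\ge0}\frac{2\kappa_jG_j}{\kappa_j^2-\lambda^2},
\end{equation}
and $v=G*f(v)$ with $G(t)=\sum_jG_je^{-\kappa_j|t|}\in L^1(\R)$.
\end{lemma}

\begin{proof}
By (\ref{K}), $1/\theta=\sum_j 2(\beta+2j)K_j/((\beta+2j)^2-\lambda^2)$. As a function of $\lambda^2$, this preserves the upper and lower half-planes, increases between its poles, tends to $0$ at $-\infty$, and equals $1/\gamma_H$ at $0$. The statements about the roots follow.

The function $1/(\theta-\gamma)=\theta^{-1}/(1-\gamma\theta^{-1})$ of $\lambda^2$ also preserves the upper half-plane and tends to $0$ at $-\infty$. Its poles are the $\kappa_j^2$, and (\ref{G}) is its Nevanlinna representation. Taking Fourier transforms, we get $G=K+\gamma G*K$. Convolving (\ref{K}) with $\delta_0+\gamma G$ gives $v=G*f(v)$.
\end{proof}

For extremals, the leading asymptotics in the next lemma are in \cite{GRSZ}. We give a proof which covers (\ref{DC}) as well.

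\begin{lemma}\label{decay}
There are $c>0$ and $\kappa'>\kappa$ such that $v(t)=ce^{-\kappa t}+O(e^{-\kappa' t})$ as $t\to+\infty$. Moreover, $v$ is smooth and all its derivatives are bounded.
\end{lemma}

\begin{proof}
Let $0<\lambda<\kappa$ and $\omega(t)=\min\{e^{\lambda|t|},L\}$. We have $\omega(t)\le e^{\lambda|t-t'|}\omega(t')$ and $\int Ge^{\lambda|t|}dt<\infty$. Since $f(v)/v\to0$ at $\pm\infty$,
\[
\|\omega v\|_\infty\le C\|\omega f(v)\|_\infty\le\tfrac12\|\omega v\|_\infty+C',
\]
with $C'$ independent of $L$. Thus $v=O(e^{-\lambda|t|})$ for every $\lambda<\kappa$, and $f(v)=O(e^{-\kappa'|t|})$ for some $\kappa'\in(\kappa,\kappa_1)$. The terms $j\ge1$ of $G$ contribute $O(e^{-\kappa'|t|})$ to $G*f(v)$. The term $j=0$ gives the asymptotics, with $c=G_0\int e^{\kappa t}f(v)\,dt$. It also gives
\[
C^{-1}e^{-\kappa|t|}\le v(t)\le Ce^{-\kappa|t|}\quad\text{on }\R .
\]

Consequently the functions $u_R(x)=u(Rx)/u(R)$, $R>0$, are bounded by $C(|x|^{-\beta-\kappa}+|x|^{-\beta+\kappa})$. They are therefore bounded in $L^1((1+|x|)^{-n-\alpha}dx)$. On $\frac14<|x|<4$ they lie between two positive constants and solve
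\[
(-\Delta)^{\frac\alpha2}u_R=\gamma|x|^{-\alpha}u_R+\sum_{h\in H}v(\log R)^h|x|^{\beta h-\alpha}u_R^{1+h}.
\]
Under such a weighted $L^1$ bound, the interior estimates \cite[Corollaries 2.4 and 2.5]{RS} gain any number less than $\alpha$ of derivatives over the right-hand side in the H\"older scale. Iterating them, we bound each derivative of $u_R$ on $|x|=1$ uniformly in $R$. Hence $|v^{(N)}|\le C_Nv$ for all $N$.
\end{proof}

\subsection{Differentially algebraic series}

Let $F$ be a field of characteristic $0$ and $\vartheta=z\,d/dz$. A series $A=\sum A_mz^m\in F[[z]]$ is \emph{differentially algebraic} if $A,\vartheta A,\vartheta^2A,\dots$ are algebraically dependent over $F$. This is a statement of linear dependence among monomials in these series. So it does not depend on which field containing the $A_m$ is taken for $F$. It is also unaffected by the substitutions $z\mapsto\xi z$ with $\xi\in F^*$, and $z\mapsto z^e$ with $e\ge1$.

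We write $\M$ for the field of meromorphic functions of a variable $\tau\in\C$.

\begin{lemma}\label{spec}
\begin{enumerate}
\item Let $A\in\M[[z]]$. If $A|_{\tau=\tau_0}\in\C[[z]]$ is defined and differentially algebraic for uncountably many $\tau_0$, then $A$ is differentially algebraic.
\item Let $A\in F(\xi)[[z]]$ be differentially algebraic, with all coefficients regular at $\xi_0\in F\cup\{\infty\}$. Then $A|_{\xi=\xi_0}$ is differentially algebraic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The field generated over $\Q$ by the $A_m$ is countable. If $\tau_0$ is not a zero or a pole of any of its non-zero elements, then evaluation at $\tau_0$ is an isomorphism onto a subfield of $\C$.

(2) Multiply the equation by a power of a local coordinate at $\xi_0$, so that its coefficients are regular and do not all vanish there. Then evaluate at $\xi_0$.
\end{proof}

\begin{lemma}[Hurwitz \cite{Hu}]\label{hur}
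Let $A\in F[[z]]$ be differentially algebraic.
\begin{enumerate}
\item The $A_m$ lie in a finitely generated subfield of $F$.
\item If $F=F_0(Z_1,\dots,Z_d)$ is a field of rational functions, then the irreducible factors over $F_0$ of the denominators of the $A_m$ have degree bounded independently of $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $P\neq0$ of least total degree with $P[A]:=P(A,\dots,\vartheta^NA)=0$. The series $P_j=(\partial_jP)[A]$, $0\le j\le N$, are not all zero. Let $\nu$ be the least of their orders, and let $\Pi(T)=\sum_j([z^\nu]P_j)T^j\neq0$. For $m>\nu$, Taylor's formula at $A$ gives
\[
P\Big[\sum_{i<m}A_iz^i\Big]=-\Pi(m)A_mz^{m+\nu}+O(z^{m+\nu+1}).
\]
Choose $m_0>\nu$ with $\Pi(m)\ne0$ for $m\ge m_0$. By induction, every $A_m$ lies in the ring generated by the coefficients of $P$, the $A_i$ with $i<m_0$, and the $1/\Pi(j)$ with $j\ge m_0$. Both statements follow.
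\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Extraction of a computable series}

In this subsection $u$ is a decreasing solution of either equation. Let $\Sigma_0\subset[0,\infty)$ be the additive monoid generated by the numbers $h\kappa$, $h\in H$. Let $\Sigma$ be the monoid generated by $\Sigma_0$ and the numbers $\kappa_j-\kappa$, $j\ge1$. Bounded subsets of $\Sigma$ are finite.

\begin{lemma}\label{expand}
There are polynomials $p_\sigma$, with $p_0=1$, such that
\begin{equation}\label{exp}
v(t)\sim ce^{-\kappa t}\widehat A,\qquad \widehat A=\sum_{\sigma\in\Sigma}p_\sigma(t)e^{-\sigma t},\qquad t\to+\infty .
\end{equation}
This asymptotic expansion can be differentiated any number of times. Suppose that $\lambda=\kappa+\sigma$ is none of the $\kappa_j$, and that the coefficient of $e^{-\lambda t}$ in the expansion of $f(v)$ is a constant $y$. Then $cp_\sigma=y/(\theta(\lambda)-\gamma)$.
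\end{lemma}

\begin{proof}
Suppose that a bounded function $\phi$ satisfies
\[
\phi(t)=\sum_{0<\lambda<M}\phi_\lambda(t)e^{-\lambda t}+O(e^{-Mt})\quad\text{as }t\to+\infty,
\]
with a finite sum, polynomials $\phi_\lambda$, and $M\notin\{\kappa_j\}$. The error is then $O(e^{-Mt})$ on the whole line. Write
\[
G=\sum_{\kappa_j<M}G_je^{-\kappa_j|t|}+G^M,\qquad \int G^Me^{M|t|}dt<\infty .
\]
Convolution with $G^M$ acts term by term and preserves the error. For $\kappa_j<M$, the function $w=e^{-\kappa_j|\cdot|}*\phi$ is a bounded solution of $-w''+\kappa_j^2w=2\kappa_j\phi$. It has an expansion of the same kind, with one further term proportional to $e^{-\kappa_jt}$. Hence $G*\phi$ has an expansion with error $O(e^{-Mt})$, whose exponents are the $\lambda$ and the $\kappa_j<M$. By (\ref{G}), a constant coefficient $\phi_\lambda$ with $\lambda\notin\{\kappa_j\}$ is multiplied by $1/(\theta(\lambda)-\gamma)$.

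Now start from Lemma \ref{decay}. If $v$ has an expansion with exponents in $\kappa+\Sigma$ and error $O(e^{-Mt})$, then by the binomial series $f(v)$ has one with error $O(e^{-M't})$, for any $M'<M+h_s\kappa$. So does $v=G*f(v)$, for $M'\notin\{\kappa_j\}$. Induction gives (\ref{exp}).

Each remainder has bounded derivatives of all orders on $[0,\infty)$. By interpolation on unit intervals, the derivatives of a remainder $O(e^{-Mt})$ are $O(e^{-M't})$ for every $M'<M$.
\end{proof}

We shall assume the following non-resonance condition:
\begin{equation}\label{NR}
\sum_{j\ge1}n_j(\kappa_j-\kappa)\notin\sum_{h\in H}\Z h\kappa
\quad\text{for all finitely supported }(n_j)\ne0,\ n_j\in\Z_{\ge0}.
\end{equation}
\emph{For fixed $(n,\alpha,s)$, condition (\ref{NR}) holds for all but countably many $\gamma\in(0,\gamma_H)$.} Indeed, the $\kappa_j$ are real analytic in $\gamma$. As $\gamma\to\gamma_H$ we have $\kappa\to0$, while $\kappa_j>\beta$ for $j\ge1$. So none of the countably many relations excluded by (\ref{NR}) holds identically, and each one holds on a discrete set.

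\emph{For equation (\ref{HS}) with $\gamma=0$, condition (\ref{NR}) holds when $\alpha-s$ is irrational.} In that case $\kappa_j-\kappa=2j$ and $h_s\kappa=\alpha-s$.

\begin{proposition}\label{proj}
Assume (\ref{NR}). Then the $p_\sigma$ with $\sigma\in\Sigma_0$ are constants. The series $\mathcal A=\sum_{\sigma\in\Sigma_0}p_\sigma e^{-\sigma t}$ is determined by $p_0=1$ and
\begin{equation}\label{rec}
p_\sigma=\frac1{\theta(\kappa+\sigma)-\gamma}\,\big[e^{-\sigma t}\big]\sum_{h\in H}(ce^{-\kappa t})^h\mathcal A^{1+h},\qquad\sigma>0 .
\end{equation}
If $u$ is differentially algebraic, then $\mathcal A$ satisfies a non-trivial polynomial differential equation with constant coefficients.
\end{proposition}

\begin{proof}
By (\ref{NR}), a sum of two elements of $\Sigma$ belongs to $\Sigma_0$ only if both of them do. Let $\pi$ delete from a formal series $\sum_{\sigma\in\Sigma}y_\sigma(t)e^{-\sigma t}$ all terms with $\sigma\notin\Sigma_0$. Then $\pi$ is a ring homomorphism. It commutes with $d/dt$, and with real powers of series whose term of exponent $0$ is $1$. Moreover $\kappa+\sigma\notin\{\kappa_j\}$ for $\sigma\in\Sigma_0\setminus\{0\}$. The first two assertions now follow from Lemma \ref{expand} by induction on $\sigma$.

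An algebraic differential equation for $u$ is also satisfied by its formal expansion $ce^{-(\beta+\kappa)t}\widehat A$. Consider the differential field generated by $\widehat A$, $e^t$ and $e^{(\beta+\kappa)t}$, inside the fraction field of the ring of formal series. It has finite transcendence degree over the constants. Thus $P(\widehat A,\widehat A',\dots)=0$ for some $P\neq0$ with constant coefficients. Applying $\pi$, we get $P(\mathcal A,\mathcal A',\dots)=0$.
\end{proof}

The recursion (\ref{rec}) leads to the following formal equation. Given $\eta$, a set $E$ of one or two positive integers, and non-zero $d_m$, there is a unique $A=1+\sum_{m\ge1}A_mz^m$ such that
\begin{equation}\label{formal}
\sum_{m\ge1}d_mA_mz^m=\sum_{e\in E}z^eA^{1+e\eta}.
\end{equation}
We consider two families of such equations over $\M$:
\begin{itemize}
\item[(I)] $\eta>0$ is a constant and $d_m=\theta((1+m\eta)\tau)-\theta(\tau)$;
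\item[(II)] $E=\{1\}$, $\eta=\tau/\beta$ and $d_m=\theta(\beta+m\tau)$.
\end{itemize}
None of these $d_m$ vanishes identically.

For equation (\ref{HS}), put $z=(ce^{-\kappa t})^{h_s}$, so that $d/dt=-h_s\kappa\vartheta$. Apart from countably many values of the parameter, $\mathcal A$ is the series (I) with $E=\{1\}$ and $\eta=h_s$, evaluated at $\tau=\kappa$. When $\gamma=0$, it is the series (II) evaluated at $\tau=\alpha-s$. The map $\gamma\mapsto\kappa$ is injective. By Proposition \ref{proj} and Lemma \ref{spec}(1), \emph{Theorem \ref{T1} will follow once we show that the corresponding series $A\in\M[[z]]$ is not differentially algebraic.}

By the reflection formula, $\theta=gT$, where
\[
g(\lambda)=2^\alpha\frac{\Gamma(\frac{\lambda+\beta+\alpha}2)\,\Gamma(1+\frac{\lambda-\beta}2)}{\Gamma(\frac{\lambda+\beta}2)\,\Gamma(1+\frac{\lambda-\beta-\alpha}2)},\qquad
T(\lambda)=\frac{\sin\frac\pi2(\lambda-\beta)}{\sin\frac\pi2(\lambda-\beta-\alpha)} .
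\]
The function $g$ is holomorphic in a right half-plane, where $g(\lambda)\sim\lambda^\alpha$ at infinity. Since $\theta$ is even,
\begin{equation}\label{R}
g(-\lambda)=g(\lambda)R(\lambda),\qquad
R(\lambda)=\frac{T(\lambda)}{T(-\lambda)}=\frac{\cos\frac{\pi n}2-\cos\pi(\lambda+\frac\alpha2)}{\cos\frac{\pi n}2-\cos\pi(\lambda-\frac\alpha2)} .
\end{equation}
The limits of $R$ at $\pm i\infty$ are $e^{\mp i\pi\alpha}$. It follows that $R$ is constant if and only if $\alpha=1$ and $n$ is odd.

\subsection{The case where $\alpha\neq1$ or $n$ is even}

\begin{lemma}\label{indep}
Assume that $R$ is not constant. Let $x\in\R$, and let $r_1,\dots,r_N>0$ satisfy $r_j>4(r_1+\dots+r_{j-1})$. Then the functions $\tau\mapsto g(x+r_j\tau)$ are algebraically independent over $\C$.
\end{lemma}

\begin{proof}
Write $\mathbf g_x(\tau)=(g(x+r_j\tau))_j$ and $\mathbf R_x(\tau)=(R(x+r_j\tau))_j$. Let $V_x$ be the Zariski closure of the image of $\mathbf g_x$ in the torus $(\C^*)^N$. It is non-empty and irreducible. Products of vectors are taken coordinate by coordinate.

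Let $P$ be a polynomial vanishing on $V_x$. After clearing denominators, which depend only on $w$, the function $P(\mathbf g_{-x}(\tau)\mathbf R_{-x}(w))$ becomes a finite sum $\sum_\omega F_\omega(\tau)e^{i\omega w}$. Here the $\omega$ are distinct real numbers and the $F_\omega$ are polynomials in $\mathbf g_{-x}(\tau)$. By (\ref{R}) we have $\mathbf g_{-x}(\tau)\mathbf R_{-x}(\tau)=\mathbf g_x(-\tau)$, so the sum vanishes for $w=\tau$.

We claim that every $F_\omega$ is zero. Otherwise, take the least $\omega$ with $F_\omega\not\equiv0$. In a closed right half-plane all the $F_{\omega'}$ are holomorphic and $O(|\tau|^C)$, and
\[
F_\omega(\tau)=-\sum_{\omega'>\omega}F_{\omega'}(\tau)e^{i(\omega'-\omega)\tau}.
\]
So $\tau^{-C}F_\omega$ is bounded and holomorphic there, and it decays exponentially along the upper half of the boundary line. Its logarithmic integral diverges, which forces $F_\omega\equiv0$. This proves the claim.

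We have shown that $\mathbf R_{-x}(w)V_{-x}\subset V_x$ for $w$ outside a discrete set. In the same way $\mathbf R_x(w')V_x\subset V_{-x}$. By irreducibility and dimension, the points $\mathbf R_{-x}(w)\mathbf R_x(w')$ lie in the stabilizer of $V_x$, which is an algebraic subgroup of the torus. If this subgroup were proper, a non-trivial character would be trivial on it. Then $\prod_jR(x+r_jw')^{k_j}$ would be constant for some $k\in\Z^N\setminus\{0\}$.

The function $R$ is a non-constant rational function of $e^{i\pi\lambda}$ with finite non-zero limits at $\pm i\infty$. Its zeros and poles are real, and each period contains at least one and at most four of them. If $j$ is the largest index with $k_j\ne0$, the zeros and poles of the $j$-th factor have larger density than those of all earlier factors together. So the product is not constant. Hence the stabilizer is the whole torus, and $V_x=(\C^*)^N$.
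\end{proof}

\begin{proposition}\label{gamma}
If $\alpha\ne1$ or $n$ is even, then none of the series in (I) and (II) is differentially algebraic.
\end{proposition}

\begin{proof}
We first check that $A$ is not a polynomial. Suppose that it is, of degree $k$, and evaluate at a generic $\tau>0$. Continue (\ref{formal}) along a ray which avoids the zeros of $A$. The left-hand side is $O(|z|^k)$, while the right-hand side grows like $|z|^{e+(1+e\eta)k}$ with $e=\max E$. This is impossible, so $A_m\ne0$ for infinitely many $m$.

Suppose that $A$ is differentially algebraic. By Lemma \ref{hur}(1), $\eta$ and all the $A_m$ lie in a subfield of $\M$ which is finitely generated over $\C$. By (\ref{formal}), so does $d_m$ whenever $A_m\ne0$. Adjoin $\theta(\tau)$ and $e^{i\pi\tau}$, and also $e^{i\pi\eta\tau}$ in case (I). Since $T(\lambda)$ is rational in $e^{i\pi\lambda}$, we get a finitely generated field which contains $g((1+m\eta)\tau)$, respectively $g(\beta+m\tau)$, for infinitely many $m$. By Lemma \ref{indep}, this field has infinite transcendence degree, a contradiction.
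\end{proof}

\subsection{The case where $\alpha=1$ and $n$ is odd}

Now $\beta$ is a positive integer, and $g$ is a rational function with $g(\lambda)/\lambda\to1$ at infinity. For $n=3$ we have $g(\lambda)=\lambda$. Moreover
\begin{equation}\label{Ttrig}
T(\lambda)=-i\,\frac{1+\varepsilon e^{i\pi\lambda}}{1-\varepsilon e^{i\pi\lambda}},\qquad\varepsilon=(-1)^{\beta+1}.
\end{equation}
For a constant $h>0$, set $q=1+h$, $r_m=1+mh$, $X=\varepsilon e^{i\pi\tau}$, $Y=e^{i\pi h\tau}$, and
\begin{equation}\label{delta}
\delta_m=r_m\frac{1+XY^m}{1-XY^m}-\frac{1+X}{1-X}=\frac{D_m}{(1-X)(1-XY^m)},
\end{equation}
where
\[
D_m=mh-(mh+2)X+XY^m(mh+2-mhX).
\]
Let $B=1+\sum_{m\ge1}B_mz^m$ be the solution of the model equation
\begin{equation}\label{model}
\sum_{m\ge1}\delta_mB_mz^m=zB^q .
\end{equation}
Thus $B_m=N_m/\delta_m$, where $N_m=[z^{m-1}]B^q$ is a polynomial in $B_1,\dots,B_{m-1}$.

\begin{proposition}\label{trig}
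If $0<h<1$, then $B$ is not differentially algebraic.
\end{proposition}

The value $h=1$, with $\varepsilon=1$, corresponds to (\ref{frank}). We treat irrational and rational $h$ separately.

\begin{proof}[Proof of Proposition \ref{trig} for irrational $h$]
Here $X$ and $Y$ are algebraically independent, and $B_m\in\C(X,Y)$. The polynomial $D_m$ has degree $m$ in $Y$. It is irreducible, because its two coefficients in $\C[X]$ are coprime and Eisenstein's criterion applies at $mh-(mh+2)X$. By Lemma \ref{hur}(2), it suffices to show that $D_m$ divides the denominator of $B_m$ for every $m$.

Consider the point $(X,Y)=(\frac{mh}{mh+2},0)$ of the curve $D_m=0$. There $\delta_j=(j-m)h$. So $B_1,\dots,B_{m-1}$ and $N_m$ are regular at this point, and it is enough to prove that $N_m$ does not vanish there. After replacing $z$ by $-hz$, we may suppose that $\delta_j=m-j$.

The series $W=zB^q$ satisfies $B(\vartheta W-W)=qW\vartheta B$. Hence $N_1=1$ and, for $2\le k\le m$,
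\[
(k-1)N_k=\sum_{i+j=k,\ i,j\ge1}(qi-j+1)\,\delta_jB_iB_j .
\]
If $i\le j$ and $i+j=k$, then $\delta_i\ge\delta_j>0$, and therefore
\[
(qi-j+1)\delta_j+(qj-i+1)\delta_i\ge(hk+2)\delta_j>0 .
\]
Pairing the terms $(i,j)$ and $(j,i)$, we find by induction that $N_1,\dots,N_m$ are positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trig} for rational $h$]
Write $h=a/b$ with coprime integers $1\le a<b$, and put $Z=e^{i\pi\tau/b}$. Then $X=\varepsilon Z^b$, $Y=Z^a$, $B_m\in\Q(Z)$, and
\[
bD_m=am-(am+2b)X+XY^m(am+2b-amX)\in\Z[Z].
\]
Suppose that $B$ is differentially algebraic.

\medskip\noindent\emph{Step 1. The poles of all the $B_m$ lie in one finite set.}
A finite pole $Z$ of $B_m$ is a zero of some $D_j$. At such a zero,
\[
XY^j=\frac{(aj+2b)X-aj}{(aj+2b)-ajX},
\]
since the numerator and the denominator cannot vanish together. Let $\mathrm{ht}$ be the absolute logarithmic Weil height. The identity gives
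\[
(b+aj)\,\mathrm{ht}(Z)\le b\,\mathrm{ht}(Z)+\log(2aj+2b).
\]
So the poles have bounded height. By Lemma \ref{hur}(2) they have bounded degree over $\Q$. Northcott's theorem \cite[Theorem 1.6.8]{BG} says that there are only finitely many algebraic numbers of bounded height and degree.

\medskip\noindent\emph{Step 2. There is $Z_0$ with $0<|Z_0|<1$, $\delta_1(Z_0)=0$ and $\delta_m(Z_0)\neq0$ for all $m\ge2$.}
With $\Lambda=(a+2b)/a$, we have
\[
\frac{D_1}h=1-\Lambda\varepsilon Z^b+\Lambda\varepsilon Z^{a+b}-Z^{a+2b}=\prod_{i=1}^{a+2b}\Big(1-\frac Z{Z_i}\Big).
\]
Take logarithms and compare the coefficients of $Z^{a+b}$. Since $a+b<2b$, we get $\sum_i\varepsilon Z_i^{-a-b}=-(a+b)\Lambda$. So the mean of $1/(XY)$ over the roots is $-(a+b)/a<-1$. Choose a root $Z_0$ with $\re\frac1{X_0Y_0}<-1$, where $X_0,Y_0$ are the values of $X,Y$ at $Z_0$. Then $0<|Z_0|<1$ and $\re(X_0Y_0)<0$. In particular all the $\delta_m$ are regular at $Z_0$.

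Put $\chi=(1+X_0)/(1-X_0)$, so that $\re\chi>0$. By (\ref{delta}),
\[
\delta_m(Z_0)=0\iff X_0Y_0^m=\frac{\chi-r_m}{\chi+r_m}.
\]
This holds for $m=1$, and $\re(X_0Y_0)<0$ gives $|\chi|<r_1$. The function $r\mapsto|\chi-r|/|\chi+r|$ increases for $r\ge|\chi|$. Hence, for $m\ge2$,
\[
\Big|\frac{\chi-r_m}{\chi+r_m}\Big|>|X_0Y_0|>|X_0Y_0^m| .
\]

\medskip\noindent\emph{Step 3. The leading coefficients at $Z_0$.}
Put $C_m=\delta_1^{m-1}B_m$. Then $C_1=1/\delta_1$ and
\[
B(\delta_1z)=1+z+\delta_1\sum_{m\ge2}C_mz^m,\qquad \delta_mC_m=[z^{m-1}]B(\delta_1z)^q .
\]
By Step 2 and induction, $C_m$ is regular at $Z_0$ for $m\ge2$, and
\begin{equation}\label{lead}
C_m(Z_0)=\frac1{\delta_m(Z_0)}\binom q{m-1}.
\end{equation}

\medskip\noindent\emph{Step 4. These numbers are $\ell$-adic integers.}
By Step 1, there is a finite set $S\not\ni Z_0$ of algebraic numbers which contains the finite poles of all the $C_m$, $m\ge2$. Choose a prime $\ell\nmid2b$, and an $\ell$-adic absolute value $|\cdot|_\ell$ on $\overline\Q$, such that
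\[
|Z_0|_\ell=1,\qquad |Z'|_\ell\le1,\qquad |Z_0-Z'|_\ell=1\quad\text{for all }Z'\in S .
\]
All but finitely many primes will do.

Let $\|\cdot\|$ be the Gauss norm on $\overline\Q(Z)$. It is the multiplicative norm which assigns to a polynomial the largest $|\cdot|_\ell$ of its coefficients. The integers $am$ and $am+2b$ are not both divisible by $\ell$, so $\|\delta_m\|=1$. Since $q\in\Z_\ell$, all the $\binom qk$ belong to $\Z_\ell$. Induction gives $\|B_m\|\le1$, and hence $\|C_m\|\le1$.

For $m\ge2$, the function $C_m$ is therefore a polynomial with $\ell$-integral coefficients divided by a product of factors $Z-Z'$, $Z'\in S$. So $|C_m(Z_0)|_\ell\le1$, and (\ref{lead}) yields
\begin{equation}\label{ineq}
\Big|\binom q{m-1}\Big|_\ell\le|\delta_m(Z_0)|_\ell\qquad\text{for all }m\ge2 .
\end{equation}

\medskip\noindent\emph{Step 5. The contradiction.}
Fix $N\ge1$ with $|Y_0^N-1|_\ell<1$, and take $m=1+N\ell^k$. As $k\to\infty$ we have $Y_0^m\to Y_0$ and $r_m\to r_1$ $\ell$-adically. Thus $\delta_m(Z_0)\to\delta_1(Z_0)=0$, and the right-hand side of (\ref{ineq}) tends to $0$.

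For $x\in\Z_\ell$ write $x=x_0+\ell x_1$, with $x_0\in\{0,\dots,\ell-1\}$. Keeping only the factors divisible by $\ell$ in the numerator and the denominator, we see that $|\binom x{\ell M}|_\ell=|\binom{x_1}M|_\ell$ for every $M\ge1$. By iteration,
\[
\Big|\binom q{N\ell^k}\Big|_\ell=\Big|\binom{q_k}N\Big|_\ell,\qquad q_k=\frac{q-n_k}{\ell^k},
\]
where $n_k$ is the integer in $[0,\ell^k)$ congruent to $q$ modulo $\ell^k$. The number $q_k$ lies in $\frac1b\Z\cap(-1,2)$, and it is not an integer because $q$ is not. So $\binom{q_k}N$ takes only finitely many values, none of them zero. The left-hand side of (\ref{ineq}) is thus bounded away from $0$, a contradiction.
\end{proof}

\subsection{End of proof of Theorem \ref{T1}}

In view of Proposition \ref{gamma}, we may assume that $\alpha=1$ and $n$ is odd.

(1) Since $(n,s)\neq(3,0)$, we have $h=h_s=(1-s)/\beta\in(0,1)$. Let $A$ be the series (I) with $E=\{1\}$ and $\eta=h$. By (\ref{Ttrig}), $d_m=-i\tau\tilde d_m$, where
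\begin{equation}\label{dtilde}
\tilde d_m=\frac{g(r_m\tau)}\tau\,\frac{1+XY^m}{1-XY^m}-\frac{g(\tau)}\tau\,\frac{1+X}{1-X}.
\end{equation}
The function $\tau$ is transcendental over $F=\C(X,Y)$. As an element of $F(\tau)$, $\tilde d_m$ takes the non-zero value $\delta_m$ at $\tau=\infty$. The series $A(-i\tau z)$ solves (\ref{model}) with $\tilde d_m$ in place of $\delta_m$. Its coefficients are therefore regular at $\tau=\infty$, and its value there is $B$. By Lemma \ref{spec}(2) and Proposition \ref{trig}, $A$ is not differentially algebraic.

(2) Let $A$ be the series (II), and put $Y=e^{i\pi\tau}$. By (\ref{Ttrig}),
\[
d_m=i\,g(\beta+m\tau)\,\frac{Y^m-1}{Y^m+1}\in\C(Y)(\tau),\qquad g(\beta)=\frac{2\,\Gamma(\beta+\frac12)}{\sqrt\pi\,\Gamma(\beta)}\neq0 .
\]
Treat $Y$ and $\tau$ as independent variables, and specialize to $\tau=0$. Then $\eta=0$ and (\ref{formal}) becomes linear. If $A$ were differentially algebraic, then by Lemma \ref{spec}(2) and a rescaling of $z$, so would be
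\[
1+\sum_{m\ge1}z^m\prod_{j=1}^m\frac{Y^j+1}{Y^j-1}\in\Q(Y)[[z]].
\]
For odd $m$, the $m$-th cyclotomic polynomial divides the denominator of the $m$-th coefficient, since no power of an $m$-th root of unity equals $-1$. The degrees of these irreducible polynomials are unbounded, which contradicts Lemma \ref{hur}(2). This completes the proof of Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}}

Now $H=\{h_s,h_0\}$ with $h_s<h_0$. Suppose that (\ref{DC}) has a differentially algebraic decreasing solution for uncountably many $\gamma$. We may discard the countably many $\gamma$ for which (\ref{NR}) fails. For the others, the series $\mathcal A$ of Proposition \ref{proj} satisfies a non-trivial polynomial differential equation with constant coefficients.

\subsection{Incommensurable exponents}

Assume that $h_0/h_s$ is irrational. Then $\Sigma_0$ is freely generated by $h_s\kappa$ and $h_0\kappa$. Deleting the terms whose exponent is not a multiple of $h_s\kappa$ is again a homomorphism of differential rings. By (\ref{rec}), it sends $\mathcal A$ to the series (I) with $E=\{1\}$ and $\eta=h_s$, evaluated at $\tau=\kappa$. By Lemma \ref{spec}(1), that series is differentially algebraic over $\M$. Since $s>0$, we have shown in Section 3 that it is not.

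\subsection{Commensurable exponents}

Write $h_s=e_1\eta$ and $h_0=e_2\eta$ with integers $1\le e_1<e_2$, and put $z=(ce^{-\kappa t})^\eta$. Apart from countably many $\gamma$, $\mathcal A$ is the series $A$ in (I) with $E=\{e_1,e_2\}$, evaluated at $\tau=\kappa$. By Lemma \ref{spec}(1), $A$ is differentially algebraic. Proposition \ref{gamma} then forces $\alpha=1$ and $n$ odd.

Define $X$, $Y$, $\delta_m$ and $\tilde d_m$ by (\ref{delta}) and (\ref{dtilde}), with $\eta$ in place of $h$, and let $F=\C(X,Y)$. For $e\in\{e_1,e_2\}$, adjoin to $F(\tau)$ an element $\xi$ with $\xi^e=-i\tau$. The series $\tilde A(z)=A(\xi z)\in F(\xi)[[z]]$ is differentially algebraic and satisfies
\[
\sum_{m\ge1}\tilde d_m\tilde A_mz^m=\xi^{e_1-e}z^{e_1}\tilde A^{1+h_s}+\xi^{e_2-e}z^{e_2}\tilde A^{1+h_0}.
\]

If $n\ge5$, take $e=e_2$ and specialize to $\xi=\infty$. Then $\tilde d_m$ becomes $\delta_m$, and the first term on the right disappears. The result is $B(z^{e_2})$, where $B$ is the series (\ref{model}) for $h=h_0=2/(n-1)\in(0,1)$.

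If $n=3$, then $g(\lambda)=\lambda$, so $\tilde d_m=\delta_m$ does not depend on $\xi$. Take $e=e_1$ and specialize to $\xi=0$. The second term on the right disappears. The result is $B(z^{e_1})$, where $B$ is the series (\ref{model}) for $h=h_s=1-s\in(0,1)$.

In both cases $B$ is differentially algebraic by Lemma \ref{spec}(2). This contradicts Proposition \ref{trig} and proves Theorem \ref{T2}. \qed

\end{document}
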